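# Branching Laws for the Speh Representations of $SL(2n,\mathbb R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the restriction of the Speh representations of $SL(2n,\mathbb R)$ to $GL(n,\mathbb C)$, including the continuous spectrum, for all $n$ and all parameters. It is multiplicity free and, up to a twist, it is an explicit part of $L^2(GL(n,\mathbb C)/GL(n,\mathbb R))$. For even $n$ the same method gives the restriction to the symplectic group outside finitely many hyperplanes of infinitesimal characters. For $SL(4,\mathbb R)$ both branching laws are complete.

*Key words:* unitary representations; branching laws; Speh representations; Capelli identities

## 1 Introduction

The restriction of a unitary representation to a reductive subgroup is a direct integral, and a branching law describes this integral explicitly. For derived functor modules $A_{\mathfrak q}(\lambda)$ and symmetric subgroups the problem is well understood when the integral is a sum. These cases were classified by Kobayashi and Oshima [16], and the summands were computed by Oshima [22]. They are exceptional, however. As a rule there is continuous spectrum, and then few complete answers are known.

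Ørsted and Speh [21] studied a Speh representation $A_{\mathfrak q}$ of $SL(4,\mathbb R)$ and two embeddings of each of the groups $Sp(2,\mathbb R)$ and $GL(2,\mathbb C)$. For one embedding of each group the restriction is discrete, and they computed it [21, Theorems 4.3 and 5.2]. For the other they showed that there is continuous spectrum. Since $SL(4,\mathbb R)$ is locally isomorphic to $SO(3,3)$, Kobayashi's work on $O(p,q)$ [14, 15] gives the discrete part of all four restrictions for all parameters. For $SL(2n,\mathbb R)$ with $n\ge3$ this route is closed. The branching laws in higher rank that we know of concern other subgroups, such as a maximal parabolic subgroup [25] and $GL(2n-1,\mathbb R)$ [6].

In this paper $G=SL(2n,\mathbb R)$ with $n\geq2$. Its Speh representations $\pi_k^\epsilon$ are indexed by an integer $k\ge1$ and a sign $\epsilon$. The representation in [21] has $n=k=2$, and the two signs account for the two embeddings. Our main result, Theorem 5.1, says that the restriction of $\pi_k^\epsilon$ to $GL(n,\mathbb C)$ is the multiplicity free direct integral of the principal series representations induced from the characters
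$$(z/|z|)^{m_1},\dots,(z/|z|)^{m_r},\qquad (z/|z|)^{l_j}|z|^{\pm it_j}\quad(1\le j\le s),\qquad r+2s=n .$$
Here $l_j\in\mathbb Z$ and $t_j>0$ are arbitrary. The $m_i$ are distinct integers with $m_i\equiv k+1 \pmod 2$ and $|m_i|\ge k+1$, and the product of their signs is $\epsilon$.

For the symplectic group and $n=2m$, Theorem 6.2 identifies the restriction with an explicit part of $L^2(Sp(2m,\mathbb R)/Sp(m,\mathbb R)^2)$, apart from a summand whose infinitesimal characters lie on finitely many hyperplanes. We determine this summand only for $n=2$, and we do not treat the symplectic group for odd $n$.

As in [6, 17], we start from a unitary degenerate principal series, here the case $k=0$, and from an open orbit of the subgroup on a Grassmannian. In [6] one then continues the Plancherel formula analytically in the parameter. We pass instead from $k$ to $k-1$ by multiplying with a Plücker coordinate. This is a form of the translation principle, and we make it unitary by a polar decomposition, as in the restriction principle of [20]. The difficulty is the kernel of this multiplication, which is carried by the complement of the open orbit. For $GL(n,\mathbb C)$ we show that the kernel is tempered but has no Whittaker functional, and so is zero. The argument is an algebraic version of the vanishing of Whittaker distributions on small orbits [3].

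Section 2 recalls the model of the representations, and Section 3 compares $k$ with $k-1$. Section 4 contains the result on Whittaker functionals. Sections 5 and 6 treat the two subgroups, and Section 7 states what remains open.

## 2 Notation and generalities

**2.1.** Let $K=SO(2n)$, and identify $\mathbb R^{2n}$ with $\mathbb C^n$ by $z_a=x_{2a-1}+ix_{2a}$. Let $H=Sp(n,\mathbb R)$ be the group of the form $\omega=\sum dx_{2a-1}\wedge dx_{2a}$, and let
$$H'=\{h\in GL(n,\mathbb C):|\det h|=1\}.$$
Both groups meet $K$ in $U(n)$. We regard representations of $H'$ as representations of $GL(n,\mathbb C)$ which are trivial on the positive scalars. Gothic letters denote complexified Lie algebras. Weights of $K$ refer to the diagonal torus of $U(n)$.

**2.2.** For $k\in\mathbb Z$ let $I_k^\infty$ be the space of smooth functions on the real $2n\times n$ matrices $x$ of rank $n$ such that
$$f(xg)=(\det g)^{k-n}\operatorname{sgn}(\det g)^{n+1}f(x),\qquad g\in GL(n,\mathbb R).$$
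The group $G$ acts by left translation, and $I_k$ denotes the space of $K$-finite vectors. We may view $f$ as a function of the exterior product of the columns of $x$. Integration over the Grassmannian gives an invariant sesquilinear pairing $(\,,)$ of $I_k^\infty$ with $I_{-k}^\infty$. The $K$-types $V_\mu$ of $I_k$ have multiplicity one, and their highest weights are
$$\mu_1\ge\dots\ge\mu_{n-1}\ge|\mu_n|,\qquad \mu_i\equiv k+1\pmod 2 .$$

Let $\Lambda$ be the complex span of the maximal minors of $x$. It is an irreducible $G$-module. Under $K$ it is the sum of the eigenspaces $\Lambda_\pm$ of the Hodge star, which have highest weights $(1,\dots,1,\pm1)$. Multiplication by $\ell\in\Lambda$ maps $I_k$ to $I_{k+1}$.

The $G$-isomorphism $\Lambda\cong\Lambda^*$ attaches to $\ell$ a linear combination $\partial_\ell$ of the maximal minors of $(\partial/\partial x_{ai})$. This operator maps $I_k$ to $I_{k-1}$. By parity,
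$$\ell V_\mu\ \text{ and }\ \partial_\ell V_\mu\quad\text{lie in}\quad\bigoplus_{\sigma\in\{\pm1\}^n}V_{\mu+\sigma}. \tag{2.1}$$
If $\ell\in\Lambda_\pm$, then only weights $\sigma$ of $\Lambda_\pm$ occur in $\ell V_\mu$.

For a sign $\epsilon$ put
$$R_k^\epsilon=\bigoplus_{\epsilon\mu_n<k}V_\mu\subset I_k,\qquad Q_k^\epsilon=I_k/R_k^\epsilon,\qquad S_k^\epsilon=R_{-k}^{-\epsilon}\subset I_{-k}.$$
Thus $Q_k^\epsilon$ and $S_k^\epsilon$ both have the $K$-types with $\epsilon\mu_n\ge k+1$.

**2.3.** In the chart $x=\binom{y}{1}$ let $D=\pm i^n\det(\partial/\partial y)$. Let $\ell_\infty\in\Lambda$ be the minor which equals $1$ in this chart. We use the following facts for $k\ge0$; see [25], [8, Section 2], [10] and [26].

(a) $S_k^+$ and $S_k^-$ are irreducible submodules of $I_{-k}$. The operator $D^k$ extends to a $G$-map $D_k:I_k^\infty\to I_{-k}^\infty$, and $D_kI_k=S_k^+\oplus S_k^-$.

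(b) Both modules are unitarizable. They are realized, with the norm $\int|\hat u(\xi)|^2|\det\xi|^{-k}d\xi$, on the two halves $\det\xi>0$ and $\det\xi<0$ of the Fourier transformed chart.

(c) For $k\ge1$ their sum is the restriction to $G$ of the Langlands quotient of
$$\delta|\det|^{(n-1)/2}\times\delta|\det|^{(n-3)/2}\times\dots\times\delta|\det|^{(1-n)/2},$$
where $\delta$ is the discrete series representation of $GL(2,\mathbb R)$ of lowest weight $k+1$.

By (2.1) we have $\ell_\infty S_k^\epsilon\subset S_{k-1}^\epsilon$, so the half belonging to $S_k^+$ does not depend on $k$. We choose the sign of $D$ so that its symbol is positive on this half. The invariant inner product on $S^\epsilon_k$ is then
$$\langle D_kf,u\rangle=\epsilon^k(f,u),\qquad D_kf,\ u\in S_k^\epsilon. \tag{2.2}$$
We write $(\pi_k^\epsilon,\mathcal H_k^\epsilon)$ for the completion. Its smooth vectors form the closure of $S_k^\epsilon$ in $I^\infty_{-k}$. The sum $\mathcal H_0^+\oplus\mathcal H_0^-$ is the $L^2$-completion of $I_0$.

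The $\pi_k^\pm$ are the representations $A_{\mathfrak q}(\lambda)$ with Levi subgroup isomorphic to $H'$. The fair range is $k\ge1$, and $\lambda=0$ corresponds to $k=n$. For $n=2$, the restrictions in [21] to $H_1,H_1'$ are those of $\pi_2^-$ to $H,H'$. The restrictions to $H_2,H_2'$ are those of $\pi_2^+$.

We normalize $\ell\mapsto\partial_\ell$ by $\partial_{\ell_\infty}=D$.

**Lemma 2.1.** *For $k\ge1$ and $\ell\in\Lambda$ we have*
$$D_k\,\ell=\partial_\ell D_{k-1}\ \text{ on } I_{k-1}^\infty,\qquad \ell D_k=D_{k-1}\partial_\ell\ \text{ on } I_k^\infty .$$
*The space $\bigoplus_{k\in\mathbb Z}R_k^\epsilon$ is stable under $\mathfrak g$, $\ell$ and $\partial_\ell$.*

*Proof.* For $\ell=\ell_\infty$ both identities are obvious in the chart. They are equivariant in $\ell$ and $\Lambda$ is irreducible, so they hold for all $\ell$.

Stability under $\mathfrak g$ follows from (a), and stability under $\ell$ from (2.1). For $\partial_\ell$, let $f\in V_\mu\subset I_k$ with $\epsilon\mu_n=k-1$. We must exclude components of $\partial_\ell f$ with $\epsilon\mu'_n=k$. If $k\ge1$, then $D_kf=0$. Hence $D_{k-1}\partial_\ell f=0$, while $D_{k-1}$ is injective on such components. If $k\le0$, then $f$ is in the image of $D_{-k}$. Hence $\partial_\ell f$ is in the image of $D_{1-k}$, where $|\mu_n'|\ge2-k$. ∎

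## 3 Lowering the parameter

Let $M$ be $H$ or $H'$. Suppose that $\phi\in\Lambda$ satisfies $h\bar\phi=\chi(h)\bar\phi$ for a unitary character $\chi$ of $M$. Suppose also that $\partial_\phi\bar\phi$ and $\bar\phi\,\partial_\phi$ act on each $I_j^\infty$ through elements of the center of $U(\mathfrak m)$.

**Proposition 3.1.** *Let $k\ge1$. The operators $C=\epsilon\,\partial_\phi\bar\phi$ on $\mathcal H_k^\epsilon$ and $C'=\epsilon\,\bar\phi\,\partial_\phi$ on $\mathcal H_{k-1}^\epsilon$ are nonnegative and essentially self-adjoint on the $G$-smooth vectors. Their closures satisfy*
$$(\ker C)^\perp\otimes\chi\;\cong\;(\ker C')^\perp$$
*as unitary representations of $M$. Moreover $\ker C$ is orthogonal to $\partial_\phi S_{k-1}^\epsilon$.*

*Proof.* By Lemma 2.1, $T=\bar\phi$ maps $S_k^\epsilon$ to $S_{k-1}^\epsilon$, and $T^\dagger=\epsilon\,\partial_\phi$ maps $S_{k-1}^\epsilon$ to $S_k^\epsilon$. For $u\in S_k^\epsilon$ and $u'=D_{k-1}f\in S_{k-1}^\epsilon$, Lemma 2.1 and (2.2) give
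$$\langle T^\dagger u',u\rangle=\epsilon\langle D_k\phi f,u\rangle=\epsilon^{k+1}(\phi f,u)=\epsilon^{k-1}(f,\bar\phi u)=\langle u',Tu\rangle .$$
This extends by continuity to smooth vectors. So $T$ is closable, and $C=T^\dagger T$ and $C'=TT^\dagger$ are nonnegative.

A symmetric central element of $U(\mathfrak m)$ is essentially self-adjoint on every dense $M$-invariant space of smooth vectors [19, 24]. Hence the closures of $C$ and $C'$ are $T^*\overline T$ and $\overline TT^*$. The partial isometry in the polar decomposition of $\overline T$ therefore maps $(\ker C)^\perp$ onto $(\ker C')^\perp$. It is equivariant because $hT=\chi(h)Th$. Finally, $\ker C=\ker\overline T$ is orthogonal to the range of $T^\dagger$. ∎

## 4 Whittaker functionals

In this section we fix $\epsilon$ and drop it from $R_k$ and $Q_k$. We write $z_a,\bar z_a$ also for the complex rows of $x$, and $\partial_a,\bar\partial_a$ for the dual rows of derivatives. Thus $z$ is an $n\times n$ matrix. We put $\phi=\det z$.

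**4.1.** Let $\ell_{ab}\in\Lambda$ be obtained from $\det z$ by replacing the row $z_a$ by $\bar z_b$, and put $\ell_0=\ell_{1n}$. By Cramer's rule the $\ell_{ab}/\phi$ are the entries of $\bar zz^{-1}$. Taking $2\times2$ minors gives the Plücker relations
$$\ell_{ab}\ell_{cd}-\ell_{ad}\ell_{cb}\in\phi\Lambda. \tag{4.1}$$

Let $\iota$ be the pullback of functions by the Hodge star on decomposable $n$-vectors. It is multiplicative, it preserves each $I_k$, and it conjugates the action of $g$ into that of ${}^tg^{-1}$. In particular it commutes with $K$, and so preserves each $V_\mu$. It maps $\ell_{ab}$ to a nonzero multiple of $\ell_{ba}$.

**Lemma 4.1.** *Let $k\ge0$.*

1. *Multiplication by $\ell_0$ is injective from $Q_k$ to $Q_{k+1}$.*
2. *For each $v\in Q_k$ there is $j\ge1$ with $\ell_0^jv\in\phi Q_{k+j-1}$.*

*Proof.* Give the $K$-type $V_\mu$ of $Q_k$ the degree
$$\mu_1+\dots+\mu_{n-1}+\epsilon\mu_n-n(k+1)\ge0 .$$
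By (2.1), multiplication by $\Lambda$ does not raise the degree. It preserves the degree only in the component $\sigma=(1,\dots,1,\epsilon)$, which is not a weight of $\Lambda_{-\epsilon}$. Hence
$$\Lambda_{-\epsilon}\ \text{ strictly lowers the degree.} \tag{4.2}$$

The degree preserving component $\Lambda_\epsilon\otimes V_\mu\to V_{\mu+\sigma}$ is nonzero, since a product of highest weight vectors is a nonzero function. It is therefore the Cartan product, which has no zero divisors by the Borel–Weil theorem. As $\ell_0$ is not an eigenvector of $\iota$, its component in $\Lambda_\epsilon$ is nonzero. This proves (1).

For (2), note that $\phi$ has the extreme weight $(-1,\dots,-1)$, so it lies in $\Lambda_+$ or in $\Lambda_-$.

Suppose that $\phi\in\Lambda_{-\epsilon}$. By (4.2), $\phi^jv=0$ for some $j\ge1$. The vector field $Y=\sum_i\bar z_{ni}\partial_{1i}$ lies in $\mathfrak g$ and satisfies $Y\phi=\ell_0$ and $Y\ell_0=0$. Applying $Y^j$ to $\phi^jv=0$ gives $j!\,\ell_0^jv\in\phi Q_{k+j-1}$.

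Suppose that $\phi\in\Lambda_\epsilon$. Then $\ell_{11}\in\Lambda_{-\epsilon}$, because its weight differs from that of $\phi$ by one sign. Since $\iota$ is a scalar on $\Lambda_\epsilon$, the element $\ell_{n1}$ is a nonzero multiple of $\ell_0$ modulo $\Lambda_{-\epsilon}$. Now $\ell_{1n}\ell_{n1}-\ell_{11}\ell_{nn}\in\phi\Lambda$ shows that $\ell_0^2-\phi\ell\in\Lambda_{-\epsilon}\Lambda$ for some $\ell\in\Lambda$. By (4.2) a power of $\ell_0^2-\phi\ell$ kills $v$, and (2) follows. ∎

**4.2.** Put $E_{ac}=\sum_iz_{ai}\partial_{ci}$. The Euler operator is a scalar on $I_k^\infty$, so polynomials in the $E_{ac}$ and $\bar E_{ac}$ act there as elements of $U(\mathfrak h')$. Let $\mathfrak n$ be spanned by the $E_{ac},\bar E_{ac}$ with $a>c$. A character $\psi$ of $\mathfrak n$ is *generic* if it is nonzero on all $E_{a+1,a}$ and $\bar E_{a+1,a}$. A *Whittaker functional* is a linear form $W$ with $W(Yv)=\psi(Y)W(v)$ for all $Y\in\mathfrak n$ and some generic $\psi$.

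**Definition.** We call $Z\in U(\mathfrak h')$ *nondegenerate* if, for every generic $\psi$, it is congruent to a nonzero constant modulo the right ideal generated by the $Y-\psi(Y)$, $Y\in\mathfrak n$.

For such $Z$, the form $v\mapsto W(Zv)$ is a nonzero multiple of $W$. Nondegeneracy is preserved under products and under twisting by characters of the Lie algebra.

Let $w_0\in U(n)$ reverse the order of the coordinates, and put $\jmath=w_0\iota$. Conjugation by $\jmath$ preserves $\mathfrak h'$ and $\mathfrak n$ and permutes the simple root spaces, so it also preserves nondegeneracy. Furthermore $\jmath$ maps $\ell_{1b}$ to a nonzero multiple of $\ell_{n+1-b,n}$.

Let $\mathcal A$ be the algebra of operators on $\bigoplus_kI_k^\infty$ generated by $\mathfrak g$, $\Lambda$, the $\partial_\ell$ and the $\jmath\,\partial_\ell\,\jmath^{-1}$. It is graded by the shift in $k$, and it consists of differential operators. By Lemma 2.1 it preserves $\bigoplus_kR_k$. For each $B\in\mathcal A$, all sufficiently long iterated commutators of $B$ with elements of $\Lambda$ vanish.

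**Lemma 4.2.** *Let $k\ge0$ and $j\ge1$. There are a nondegenerate $Z\in U(\mathfrak h')$ and $B_1,B_2\in\mathcal A$, of degrees $-1$ and $-j$, such that*
$$Z=B_1\phi+B_2\ell_0^j\qquad\text{on } I_k^\infty .$$

*Proof.* Define cofactors $g_i$ and $h_i$ by
$$\det(w,z_2,\dots,z_n)=\sum_iw_ig_i,\qquad\det(w,\partial_1,\dots,\partial_{n-1})=\sum_iw_ih_i,$$
and put $\Delta=\sum_ih_ig_i$. By the Capelli identity for minors [11], $\Delta$ is a polynomial of degree $n-1$ in the $E_{ac}$ with $a\ge2$ and $c\le n-1$. Its leading term is their determinant, and its weight is that of $E_{n1}$, which has height $n-1$.

Write $\Delta$ in a Poincaré–Birkhoff–Witt basis with $\mathfrak n$ on the left. A monomial survives modulo the right ideal only if all its factors from $\mathfrak n$ are simple root vectors. By height and degree it must then be the product of all the $E_{a+1,a}$, whose coefficient is $\pm1$. So $\Delta$ is nondegenerate.

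Put $d_b=\det(\bar\partial_b,\partial_1,\dots,\partial_{n-1})$. This is one of the operators $\partial_\ell$. We claim that
$$\sum_bd_b\,\ell_{1b}=(k+1)\Delta\qquad\text{on }I_k^\infty. \tag{4.3}$$
We may add to the left side the analogous terms with $\partial_b,z_b$ in place of $\bar\partial_b,\bar z_b$, since each of them contains a determinant with a repeated row. The sum then becomes
$$\sum_{i,l}h_i(F_{li}+2n\delta_{li})g_l,\qquad\text{where}\quad F_{li}=\sum_{a=1}^{2n}x_{al}\frac{\partial}{\partial x_{ai}} .$$
On $I_k^\infty$ we have $F_{li}=(k-n)\delta_{li}$. Also $F_{li}(g_l)=\delta_{li}g_l-g_i$. The resulting factor is $(k-n)+(1-n)+2n=k+1$, which proves (4.3).

For $a\ge2$ we have $[E_{ac},\ell_{1b}]=\delta_{ac}\ell_{1b}$. Hence $\Delta\ell_{1b}=\ell_{1b}\tau(\Delta)$, where $\tau$ is the twist $E_{ac}\mapsto E_{ac}+\delta_{ac}$. Applying (4.3) repeatedly, we find that on $I_k^\infty$
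$$Z_r:=\sum_{b_1,\dots,b_r}d_{b_1}\cdots d_{b_r}\,\ell_{1b_r}\cdots\ell_{1b_1}=(k+1)\cdots(k+r)\,\Delta\,\tau(\Delta)\cdots\tau^{r-1}(\Delta).$$
So $Z_r$ is given by a nondegenerate element.

In the commutative ring generated by $\Lambda$, let $J_1$ be the ideal generated by the $\ell_{1b}$, and $J_2$ the ideal generated by the $\ell_{an}$. By (4.1), $J_1J_2\subset(\phi,\ell_0)$. We have $Z_r\in\mathcal AJ_1^r$. The element $\jmath Z_j\jmath^{-1}$ is nondegenerate, and it is a sum of terms $Bq$ with $q\in J_2^j$ and $B\in\mathcal A$ of order at most $nj$. For such $B$, moving factors across $B$ gives $J_1^{nj+j}B\subset\mathcal AJ_1^j$. Therefore
$$Z=Z_{nj+j}\,\jmath Z_j\jmath^{-1}\in\mathcal A(J_1J_2)^j\subset\mathcal A\phi+\mathcal A\ell_0^j .$$
Taking homogeneous components gives $B_1$ and $B_2$. ∎

**Proposition 4.3.** *Let $k\ge1$. A Whittaker functional on $Q_k$ which vanishes on $\phi Q_{k-1}$ is zero.*

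*Proof.* Consider the spaces of functions on $\{\ell_0\ne0\}$
$$\tilde I_k=\bigcup_r\ell_0^{-r}I_{k+r},\qquad\tilde R_k=\bigcup_r\ell_0^{-r}R_{k+r}.$$
For $B\in\mathcal A$ and any $r$ we can write $B\ell_0^{-r}=\ell_0^{-r'}B'$ with $B'\in\mathcal A$. So $\mathcal A$ preserves $\bigoplus\tilde I_k$ and $\bigoplus\tilde R_k$. By Lemma 4.1(1), $\tilde R_k\cap I_k=R_k$.

Let $v\in I_k$. By Lemma 4.1(2) there are $j\geq1$ and $w\in I_{k+j-1}$ such that $q=\ell_0^{-j}w\in\tilde I_{k-1}$ satisfies $\phi q\equiv v$ modulo $\tilde R_k$. Take $Z,B_1,B_2$ from Lemma 4.2 for $I_{k-1}^\infty$. The identity there is local, so it holds on $\tilde I_{k-1}$.

Since $\phi$ is semi-invariant under $H'$, we have $Z'\phi=\phi Z$ for a twist $Z'$ of $Z$, and $Z'$ is again nondegenerate. Modulo $\tilde R_k$,
$$Z'v\equiv Z'\phi q=\phi Zq=\phi\,(B_1\phi q+B_2\ell_0^jq)\equiv\phi\,(B_1v+B_2w).$$
Both ends lie in $I_k$, so they are congruent modulo $R_k$. Hence the functional vanishes on $Z'v$, and therefore on $v$. ∎

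## 5 The restriction to the group $H'$

**5.1.** Put $\xi_{l,t}(z)=(z/|z|)^l|z|^{it}$. Let $\mathbf m=(m_1>\dots>m_r)$ be a sequence of integers, possibly empty, with $n-r=2s\ge0$. Define
$$\Sigma(\mathbf m)=\int^\oplus\xi_{m_1,0}\times\dots\times\xi_{m_r,0}\times\xi_{l_1,t_1}\times\xi_{l_1,-t_1}\times\dots\times\xi_{l_s,t_s}\times\xi_{l_s,-t_s}.$$
The integral is over $(\mathbb Z\times\mathbb R_{>0})^s$ modulo permutations, with counting and Lebesgue measure. The principal series representations which occur here, for all $\mathbf m$, are irreducible and pairwise inequivalent.

The Plancherel theorem of Harinck [9], in the form given by Beuzart-Plessis [2, Theorem 1], states that
$$L^2(GL(n,\mathbb C)/GL(n,\mathbb R))\cong\bigoplus_{\text{all }m_i\text{ even}}\Sigma(\mathbf m). \tag{5.1}$$
In [2] this set of representations is described as the image of base change from the quasi-split unitary group.

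**Theorem 5.1.** *For all $n\ge2$, $k\ge1$ and $\epsilon=\pm$,*
$$\pi_k^\epsilon|_{H'}\cong\bigoplus_{\mathbf m}\Sigma(\mathbf m),$$
*where $\mathbf m$ runs over the sequences with*
$$m_i\equiv k+1\pmod2,\qquad|m_i|\ge k+1,\qquad\prod_i\operatorname{sgn}(m_i)=\epsilon .$$

We apply Section 3 with $\phi=\det z$ and $\chi=\det$. By equivariance, $\partial_\phi$ is a nonzero multiple of $\det\bar\partial$. By the Capelli identity [11], the operators $\det\bar z\,\det\bar\partial$ and $\det\bar\partial\,\det\bar z$ are central in the enveloping algebra of the $\bar E_{ac}$. At the infinitesimal character $\gamma$ their values are $\prod(\gamma_i+\frac{n-1}2)$ and $\prod(\gamma_i+\frac{n+1}2)$.

The map $u\mapsto|\phi|^{k+n}u$ takes $I^\infty_{-k}$ to functions on $GL(n,\mathbb C)$ which are invariant under positive scalars. It is $H'$-equivariant and shifts each $\gamma_i$ by $(k+n)/2$. For a function transforming according to $\xi_{l_1,t_1}\times\dots\times\xi_{l_n,t_n}$ we have $\gamma_i=(l_i-it_i)/2$. On this representation the operators of Proposition 3.1 therefore take the values
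$$C=\epsilon c\prod_{i=1}^n(l_i-it_i-k+1),\qquad C'=\epsilon c\prod_{i=1}^n(l_i-it_i-k), \tag{5.2}$$
where $c\ne0$ depends only on $n$.

**5.2.** We first show that $C$ has no kernel.

**Lemma 5.2.** *For $k\ge1$ the restriction of $\pi_k^\epsilon$ to $H'$ is tempered.*

*Proof.* Let $\eta$ be the exponent of the standard module in 2.3(c). On the closed positive chamber, the $K$-finite matrix coefficients of $\pi_k^\epsilon$ are bounded by a multiple of $a^{\eta-\rho_G}(1+|\log a|)^d$ for some $d$ [13, Chapter VII, §8].

The positive chamber of $H'$ consists of the matrices $a=\operatorname{diag}(e^{t_1},e^{t_1},\dots,e^{t_n},e^{t_n})$ with $t_1\ge\dots\ge t_n$ and $\sum t_i=0$. On it
$$\eta=\rho_{H'}=\sum_i(n+1-2i)t_i,\qquad\rho_G=2\rho_{H'}.$$
So these matrix coefficients lie in $L^p(H')$ for every $p>2$. The lemma follows from [4, Theorem 1]. ∎

**Proposition 5.3.** *For $k\ge1$ the operator $C$ is injective on $\mathcal H_k^\epsilon$.*

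*Proof.* Let $\mathcal K=\ker C$. Compose the isomorphism $Q_k^\epsilon\to S_k^\epsilon$ induced by $D_k$ with the orthogonal projection onto $\mathcal K$. This gives an $(\mathfrak h',U(n))$-map from $Q_k^\epsilon$ to the smooth vectors of $\mathcal K$, with dense image. By Lemma 2.1 and Proposition 3.1 it vanishes on $\phi Q_{k-1}^\epsilon$.

Suppose that $\mathcal K\ne0$, and write it as a direct integral of irreducible representations. Smooth vectors and the action of $\mathfrak h'$ decompose accordingly [23], and $Q_k^\epsilon$ has countable dimension. So for almost every constituent $\sigma$ we get an $(\mathfrak h',U(n))$-map from $Q_k^\epsilon/\phi Q_{k-1}^\epsilon$ onto the Harish-Chandra module of $\sigma$.

By Lemma 5.2 almost every $\sigma$ is tempered, hence a unitary principal series representation of $GL(n,\mathbb C)$. The Jacquet integral [28, Chapter 15] gives a nonzero Whittaker functional on its Harish-Chandra module. The pullback of this functional to $Q_k^\epsilon$ contradicts Proposition 4.3. ∎

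**5.3.** *Proof of Theorem 5.1.* Put $\mathcal H_k=\mathcal H_k^+\oplus\mathcal H_k^-$. We first show by induction on $k\ge0$ that $\mathcal H_k$ is the sum of the $\Sigma(\mathbf m)$ with $m_i\equiv k+1$ and $|m_i|\ge k+1$.

The set $\{\phi\ne0\}$ is an open $H'$-orbit of full measure in the Grassmannian, isomorphic to $GL(n,\mathbb C)/GL(n,\mathbb R)$. Multiplication by $|\phi|^n$ identifies $\mathcal H_0$ with the $L^2$-sections of the line bundle defined by $\operatorname{sgn}\det$. This character extends to $\det/|\det|$ on $GL(n,\mathbb C)$. Hence $\mathcal H_0$ is the twist of (5.1) by $\chi$, in which all $m_i$ are odd. This is the case $k=0$.

Now let $k\ge1$. In (5.2) a pair $\xi_{l,t},\xi_{l,-t}$ with $t>0$ contributes a positive factor. So the kernel of $C'$ on $\mathcal H_{k-1}$ is the sum of those $\Sigma(\mathbf m)$ in which some $m_i$ equals $k$. In the other summands every $m_i$ satisfies $m_i\ge k+2$ or $m_i\le-k$. By Propositions 3.1 and 5.3, $\mathcal H_k$ is the twist of their sum by $\chi^{-1}$. The twist lowers every $m_i$ and every $l_j$ by $1$, and this completes the induction.

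It remains to separate the two signs. On a summand $\Sigma(\mathbf m)$ of $\mathcal H_k$, the first product in (5.2) is real and has the sign of $\prod m_i$. Since $C$ is positive, $c$ is real and $\mathcal H_k^\epsilon$ consists of the summands with $\epsilon c\prod m_i>0$.

The space $\mathcal H_k^+$ contains the $K$-type with highest weight $(k+1,\dots,k+1)$, and so it contains the $U(n)$-type $\det^{k+1}$. A principal series representation contains this $U(n)$-type only if all its parameters $l_i$ equal $k+1$. Hence $\mathcal H_k^+$ contains a summand with $\prod m_i>0$, and $c>0$. ∎

**Corollary 5.4.** *The restriction of $\pi_k^+\oplus\pi_k^-$ to $H'$ is multiplicity free. The discrete spectrum of $\pi_k^\epsilon|_{H'}$ is infinite, and consists of the terms with $r=n$. The restriction is discretely decomposable only for $n=2$ and $\epsilon=-$.*

**Remark.** For $n=k=2$ and $\epsilon=-$ we obtain the sum of the representations $\xi_{3+2n_1,0}\times\xi_{-3-2n_2,0}$ with $n_1,n_2\ge0$. This is [21, Theorem 5.2]. For $n=2$ and $\epsilon=+$ we obtain the pairs $m_1>m_2$ of equal sign, in agreement with [15], together with the whole of $\Sigma(\emptyset)$.

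## 6 The restriction to the symplectic group

**6.1.** Let $n=2m$. In this section $\phi\in\Lambda$ is the real $H$-invariant element $\omega^m$. Up to a constant it is the Pfaffian of $\omega$ on the columns of $x$. It is self-dual, as is $\det\bar z$, and so $\phi\in\Lambda_+$. The set $\{\phi\ne0\}$ in the Grassmannian is the open orbit
$$X=Sp(2m,\mathbb R)/\big(Sp(m,\mathbb R)\times Sp(m,\mathbb R)\big).$$
As before, $\mathcal H_0^+\oplus\mathcal H_0^-\cong L^2(X)$. The Plancherel formula for $X$ is contained in [1, 5].

The Harish-Chandra isomorphism identifies the invariant differential operators on $X$ with the symmetric polynomials in $\nu_1^2,\dots,\nu_m^2$. The parameter $\nu$ corresponds to the infinitesimal character $(\nu_1\pm\frac12,\dots,\nu_m\pm\frac12)$ of $H$. Thus the finite dimensional representation with highest weight $(a_1,a_1,\dots,a_m,a_m)$ has $\nu_i=a_i+n-2i+\frac32$. Considering power sums, one sees that every invariant operator comes from the center of $U(\mathfrak h)$.

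Division by a power of $\phi$ identifies the restrictions to $X$ of the elements of $I_k^\infty$ with functions on $X$. As $X$ is dense, the center acts on $I_k^\infty$ through the invariant operators on $X$. Hence the real polynomials
$$\Theta_j=\prod_{i=1}^m\Big(\big(j-\tfrac12\big)^2-\nu_i^2\Big),\qquad j\ge1,$$
define commuting self-adjoint operators on every $\mathcal H_k^\epsilon$.

The next lemma is a Capelli identity of the kind studied in [18]. We include a direct proof.

**Lemma 6.1.** *There is a constant $c>0$ such that, for all $k\ge1$, we have $\partial_\phi\phi=c\,\Theta_k$ on $I_{-k}^\infty$ and $\phi\,\partial_\phi=c\,\Theta_k$ on $I_{1-k}^\infty$.*

*Proof.* The operator $\phi^{-d}\partial_\phi\phi^{d+1}$ is an invariant differential operator on $X$ which depends polynomially on $d$. It corresponds to a polynomial $b(d,\nu)$ of total degree at most $n$. This polynomial is nonzero, because $\partial_\phi(\phi)\ne0$.

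For $1\le r\le m$ let $\phi_r\in\Lambda$ be a highest weight vector for $H$ of weight $(1^{2r},0^{n-2r})$. For integers $a_1\ge\dots\ge a_m\ge a_{m+1}=0$ put
$$F=\prod_r(\phi_r/\phi)^{a_r-a_{r+1}}.$$
This is a highest weight vector of weight $(a_1,a_1,\dots,a_m,a_m)$. The polynomial $\phi$ is irreducible, since any factor of it is $SL(n)$-invariant and so has degree divisible by $n$. Hence $\phi^{a_1}F$ is a polynomial, while $\phi^{a_1-1}F$ is not. From
$$\partial_\phi(\phi^{a_1}F)=b(a_1-1,\nu)\,\phi^{a_1-1}F$$
we conclude that $b$ vanishes on the hyperplane $\nu_1=d+n+\frac12$. By symmetry and degree,
$$b=c\prod_i\Big(\big(d+n+\tfrac12\big)^2-\nu_i^2\Big),\qquad c\ne0 .$$
Taking $d=-k-n$ gives the first identity. The second follows because $\phi$ commutes with $H$.

To find the sign of $c$, note that $\phi$ is locally nilpotent on $\bigoplus_{k\ge0}Q_k^-$ by (4.2). By Lemma 2.1, every vector in $S_0^-$ is killed by some $\partial_\phi^j$, and hence by $\Theta_1\cdots\Theta_j$. The most continuous part of $L^2(X)$ has $\nu\in i\mathbb R^m$, and there all $\Theta_j$ are positive. So this part lies in $\mathcal H_0^+$. On $\mathcal H_0^+$ we have $c\,\Theta_1\ge0$ by Proposition 3.1, and thus $c>0$. ∎

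**Theorem 6.2.** *Let $n=2m$ and $k\ge1$, and let $\mathcal K_k^\epsilon$ be the kernel of $\Theta_1\cdots\Theta_k$ in $\mathcal H_k^\epsilon$. As a representation of $H$, the orthogonal complement of $\mathcal K_k^\epsilon$ is equivalent to the spectral subspace of $L^2(X)$ defined by*
$$\Theta_1\cdots\Theta_k\ne0,\qquad\epsilon\,\Theta_k>0 .$$

*Proof.* By Proposition 3.1 and Lemma 6.1, the parts of $\mathcal H_j^\epsilon$ and $\mathcal H_{j-1}^\epsilon$ on which $\Theta_j\ne0$ are equivalent. An equivalence respects all the operators $\Theta_i$. So the parts of $\mathcal H_k^\epsilon,\mathcal H_{k-1}^\epsilon,\dots,\mathcal H_0^\epsilon$ on which $\Theta_1\cdots\Theta_k\ne0$ are all equivalent. On the first of these $\epsilon\,\Theta_k>0$, by Proposition 3.1, and so the same holds on the last. Since $\mathcal H_0^+\oplus\mathcal H_0^-=L^2(X)$, the theorem follows. ∎

In particular, the most continuous part of $L^2(X)$ occurs in $\pi_k^+$. Every discrete series representation of $X$ with all $\nu_i>k$ occurs in $\pi_k^\epsilon$ with $\epsilon=(-1)^m$.

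**6.2.** For $n=2$ the space $X$ is the hyperboloid $SO_0(3,2)/SO_0(2,2)$. By [7, 27], $L^2(X)$ is the multiplicity free sum of two parts:

- the discrete series $\Xi_\nu$, with $\nu=\frac12,\frac32,\dots$;
- the direct integral of the representations $P_{\delta,t}$, with $\delta\in\{0,1\}$ and $\nu=it$, $t>0$, which are induced from the character $\operatorname{sgn}(\det)^\delta|\det|^{it}$ of the Siegel parabolic subgroup.

Let $\Pi_l$ be the unitary lowest weight representation with lowest $U(2)$-type $\det^l$, and let $\overline\Pi_l$ be its conjugate.

**Corollary 6.3.** *For $n=2$ and $k\ge1$,*
$$\pi_k^-|_H\cong\bigoplus_{\nu>k}\Xi_\nu,\qquad\pi_k^+|_H\cong\bigoplus_{\delta=0,1}\int_{t>0}^\oplus P_{\delta,t}\,dt\ \oplus\ \bigoplus_{l=2}^{k+1}\big(\Pi_l\oplus\overline\Pi_l\big).$$

*Proof.* Theorem 6.2 gives the sum of the $\Xi_\nu$ and the direct integral. Only finitely many infinitesimal characters occur in $\mathcal K_k^\epsilon$, so this space decomposes discretely.

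The discrete spectrum is given by [15, Example 1.2] with $p=q=3$ and $\lambda=k$. For $\pi_k^-$ it consists of the $\Xi_\nu$ with $\nu>k$, and so $\mathcal K_k^-=0$. For $\pi_k^+$ it consists of the representations $\pi^{2,3}_{+,\nu}$ of $O(2,3)$ with $\nu=\frac12,\dots,k-\frac12$, each occurring once. On the identity component these split into $\Pi_{\nu+3/2}$ and its conjugate. ∎

For $k=2$ the first formula is [21, Theorem 4.3], and the second describes the restriction to the group $H_2$ of [21].

## 7 An open problem

Corollary 6.3 shows that Proposition 5.3 has no analogue for the symplectic group: the kernel contains holomorphic representations which do not occur in $L^2(X)$. For even $n\ge4$ we have not decomposed $\mathcal K_k^\epsilon$. By Proposition 3.1 it would suffice to decompose the kernel of $\Theta_j$ on $\mathcal H_j^\epsilon$ for $1\le j\le k$.

For odd $n$ the group $H$ fixes no nonzero vector of $\Lambda$, so Section 3 does not apply. In these two respects the symplectic branching law remains open.

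## References

[1] van den Ban E.P., Schlichtkrull H., The Plancherel decomposition for a reductive symmetric space I, II, *Invent. Math.* **161** (2005).

[2] Beuzart-Plessis R., Plancherel formula for $GL_n(F)\backslash GL_n(E)$ and applications to the Ichino–Ikeda and formal degree conjectures for unitary groups, *Invent. Math.* **225** (2021), arXiv:1812.00047.

[3] Casselman W., Hecht H., Miličić D., Bruhat filtrations and Whittaker vectors for real groups, *Proc. Sympos. Pure Math.* **68** (2000).

[4] Cowling M., Haagerup U., Howe R., Almost $L^2$ matrix coefficients, *J. Reine Angew. Math.* **387** (1988).

[5] Delorme P., Formule de Plancherel pour les espaces symétriques réductifs, *Ann. of Math.* **147** (1998).

[6] Ditlevsen J., Frahm J., Branching laws for Stein's complementary series and Speh representations of $GL(2n,\mathbb R)$, arXiv:2508.05442.

[7] Faraut J., Distributions sphériques sur les espaces hyperboliques, *J. Math. Pures Appl.* **58** (1979).

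[8] Gourevitch D., Sahi S., Sayag E., Invariant functionals on the Speh representation, arXiv:1405.2713.

[9] Harinck P., Fonctions orbitales sur $G_{\mathbb C}/G_{\mathbb R}$. Formule d'inversion des intégrales orbitales et formule de Plancherel, *J. Funct. Anal.* **153** (1998).

[10] Howe R., Lee S.T., Degenerate principal series representations of $GL_n(\mathbb C)$ and $GL_n(\mathbb R)$, *J. Funct. Anal.* **166** (1999).

[11] Howe R., Umeda T., The Capelli identity, the double commutant theorem, and multiplicity-free actions, *Math. Ann.* **290** (1991).

[12] Knapp A.W., Vogan D.A., *Cohomological induction and unitary representations*, Princeton University Press, 1995.

[13] Knapp A.W., *Representation theory of semisimple groups*, Princeton University Press, 1986.

[14] Kobayashi T., The restriction of $A_{\mathfrak q}(\lambda)$ to reductive subgroups, *Proc. Japan Acad. Ser. A* **69** (1993).

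[15] Kobayashi T., Branching laws of unitary representations associated to minimal elliptic orbits for indefinite orthogonal group $O(p,q)$, *Adv. Math.* **388** (2021), arXiv:1907.07994.

[16] Kobayashi T., Oshima Y., Classification of discretely decomposable $A_{\mathfrak q}(\lambda)$ with respect to reductive symmetric pairs, *Adv. Math.* **231** (2012).

[17] Kobayashi T., Ørsted B., Pevzner M., Geometric analysis on small unitary representations of $GL(N,\mathbb R)$, *J. Funct. Anal.* **260** (2011).

[18] Molev A., Nazarov M., Capelli identities for classical Lie algebras, *Math. Ann.* **313** (1999).

[19] Nelson E., Stinespring W.F., Representation of elliptic operators in an enveloping algebra, *Amer. J. Math.* **81** (1959).

[20] Ólafsson G., Ørsted B., Generalizations of the Bargmann transform, in *Lie theory and its applications in physics*, World Scientific, 1996.

[21] Ørsted B., Speh B., Branching laws for some unitary representations of $SL(4,\mathbb R)$, *SIGMA* **4** (2008), 017.

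[22] Oshima Y., *Discrete branching laws of Zuckerman's derived functor modules*, Ph.D. thesis, University of Tokyo, 2013.

[23] Penney R., Abstract Plancherel theorems and a Frobenius reciprocity theorem, *J. Funct. Anal.* **18** (1975).

[24] Poulsen N.S., On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups, *J. Funct. Anal.* **9** (1972).

[25] Sahi S., Stein E.M., Analysis in matrix space and Speh's representation, *Invent. Math.* **101** (1990).

[26] Speh B., Unitary representations of $GL(n,\mathbb R)$ with non-trivial $(\mathfrak g,K)$-cohomology, *Invent. Math.* **71** (1983).

[27] Strichartz R.S., Harmonic analysis on hyperboloids, *J. Funct. Anal.* **12** (1973).

[28] Wallach N.R., *Real reductive groups II*, Academic Press, 1992.
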